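\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TAQ}{\mathrm{TAQ}}
\newcommand{\taq}{\mathrm{taq}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\OJ}{\Omega^{\mathcal J}}
\newcommand{\GL}{\mathrm{GL}_1^{\mathcal J}}
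\newcommand{\PreLog}{\mathrm{PreLog}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Sharp hypotheses for log \'etale descent]{On the sharp hypotheses for \\ logarithmic \'etale descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of connectivity in which the vanishing of logarithmic TAQ forces relative logarithmic THH to be trivial, and the range in which the latter forces logarithmic THH to satisfy base-change. The bounds improve those of Lundemo, they are only needed modulo the primes that are not invertible in the target, and each of them is optimal. The three conditions agree for all maps to a given ring spectrum precisely when it is rational. The hypotheses on the monoids cannot be removed, as we show by expressing THH relative to an arbitrary $\Einf$-ring as a logarithmic THH. For connective maps of finite type, we prove that the three conditions are also equivalent to the \'etale local existence of a chart in the style of Kato. This answers a question of Lundemo.
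\end{abstract}

\maketitle

\section{Introduction}

An \'etale map of commutative rings has trivial cotangent complex and trivial relative Hochschild homology, and absolute Hochschild homology satisfies base-change along it. For $\Einf$-rings these three properties can be separated. An example of Mandell \cite[Example 3.5]{MM03} has the first but not the second, and an example of Mathew \cite{Mat17} has the second but not the third. Both are built from cochain algebras, and so they have homotopy in negative degrees.

The same three properties make sense for the logarithmic ring spectra of Rognes \cite{Rog09}. There they are shared by tamely ramified extensions such as the inclusion $\ell_p \to \ku_p$ of the Adams summand \cite{Sag14, RSS18}. In this paper we determine how much negative homotopy can be allowed before they come apart, and we describe the local structure of the connective maps of finite type that satisfy them.

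\subsection{Three notions of formal log \'etaleness}
A pre-log ring spectrum $(A,M)$ is an $\Einf$-ring $A$ together with a $QS^0$-graded $\Einf$-space $M$ and a map $\alpha\colon M \to \OJ(A)$ to the graded multiplicative monoid of $A$. Equivalently, $\alpha$ is a ring map $\bS[M] \to A$ out of the Thom spectrum of $M$. Following \cite[Definition 1.6]{Lun21}, a map $(R,P) \to (A,M)$
\begin{enumerate}
\item satisfies \emph{log \'etale descent} if $A \otimes_R \THH(R,P) \to \THH(A,M)$ is an equivalence;
\item is \emph{formally log $\THH$-\'etale} if $A \to \THH^{(R,P)}(A,M)$ is an equivalence;
\item is \emph{formally log $\TAQ$-\'etale} if $\TAQ^{(R,P)}(A,M) \simeq 0$.
\end{enumerate}
We call $M$ \emph{non-negative} if it has no points of negative degree. In that case $\bS[M]$ is connective, and otherwise $\bS[M]$ is not even bounded below. The pair $(A,M)$ is \emph{connective} if $A$ is connective and $M$ is non-negative. Our starting point is the following result.

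\begin{theorem}[{Lundemo \cite[Theorem 1.7]{Lun21}}]\label{thm:lundemo}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ hold for every map of pre-log ring spectra. If $(R,P)$ and $(A,M)$ are both connective, the three conditions are equivalent.
\end{theorem}

For trivial monoids, the connective case goes back to McCarthy--Minasian \cite{MM03} and Mathew \cite{Mat17}; see also \cite{RSV19, RM23} for base-change along spaces other than the circle. The deformation theory of connective log ring spectra has since been developed by Lundemo \cite{Lun23} and Zhang \cite{Zha26}. We are not aware of an earlier weakening of the hypotheses in Theorem \ref{thm:lundemo}.

\subsection{The sharp bounds}
The two converse implications turn out to need different hypotheses. The first depends mainly on the target, and the second mainly on the source. We write $X/p$ for the cofiber of $p$ on a spectrum $X$.

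\begin{theorem}\label{thm:main}
Let $(R,P) \to (A,M)$ be a map of pre-log ring spectra, and let $\Pi$ be the set of primes that are not invertible in $\pi_0(A)$.
\begin{enumerate}
\item Suppose for each $p \in \Pi$ that $R/p$ is $(-1)$-connective, $A/p$ is connective and $M$ is non-negative. If the map is formally log $\TAQ$-\'etale, then it is formally log $\THH$-\'etale.
\item Suppose for each $p \in \Pi$ that $R/p$ is connective, $A/p$ is bounded below and $P$ is non-negative. If the map is formally log $\THH$-\'etale, then it satisfies log \'etale descent.
\end{enumerate}
If $\Pi$ is empty, nothing is assumed about $R$, $A$, $P$ or $M$.
\end{theorem}

If $M$ is non-negative then so is $P$, so this contains the converse implications of Theorem \ref{thm:lundemo}. It also gives all three equivalences when $M$ is non-negative and the negative homotopy groups of $R$ and $A$ are rational vector spaces. Part (2) places no condition on $M$.

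One would like to remove the hypotheses altogether, or at least those on the monoids. In fact none of the six bounds can be relaxed. Let $C^*(-)$ denote cochains with coefficients in $\Fp$, and let $K_n = C^*(K(\bZ/p,n))$, augmented by the basepoint. Where no monoids are displayed, they are trivial.

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime.
\begin{enumerate}
\item The following maps are formally log $\TAQ$-\'etale but not formally log $\THH$-\'etale:
\[ C^*(S^2) \to \Fp, \qquad \Fp \to C^*(S^1), \qquad (\bS,1) \to (\Fp, \OJ(K_2)). \]
\item The following maps are formally log $\THH$-\'etale but do not satisfy log \'etale descent:
\[ C^*(S^1) \to \Fp, \qquad \ku[C_p] \to \KU, \qquad (\Fp,\OJ(K_2)) \to (\Fp,\OJ(\Fp)). \]
\end{enumerate}
\end{theorem}

In each part, the three maps violate the hypothesis on $R$, on $A$ and on the monoid, in that order, and satisfy the other two. Thus Theorem \ref{thm:main} gives exactly the lower bounds on $R$, $A$, $\bS[P]$ and $\bS[M]$ under which each implication holds. The examples with cochain algebras and trivial monoids are variations on those of Mandell and Mathew. The same idea shows that the last sentence of Theorem \ref{thm:main} is optimal for each individual ring:

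\begin{theorem}\label{thm:rational}
Let $A$ be an $\Einf$-ring. The three notions of formal log \'etaleness agree for all maps $(R,P) \to (A,M)$ if and only if $\pi_0(A)$ is a $\bQ$-algebra.
\end{theorem}

\subsection{Relative THH as logarithmic THH}
In the last example of each part of Theorem \ref{thm:sharp}, the underlying rings are connective. These examples rest on the fact that a pre-log structure can remember an entire non-connective ring.

\begin{theorem}\label{thm:tautological}
Let $B \to A$ be any map of $\Einf$-rings, and equip $A$ with the pre-log structure $\OJ(B) \to \OJ(A)$. Then
\[ \THH(A,\OJ(B)) \simeq \THH^B(A) \quad\text{and}\quad \TAQ(A,\OJ(B)) \simeq \TAQ^B(A). \]
\end{theorem}

\subsection{Charts}
A formally $\TAQ$-\'etale map of connective $\Einf$-rings is \'etale if it is finitely presented on $\pi_0$ \cite[Lemma 8.9]{Lur11}. The logarithmic version of this statement is missing from Theorem \ref{thm:lundemo}. Lundemo defines log \'etale maps by the existence of a chart, as in Kato's criterion \cite[Theorem 3.5]{Kat89}, and shows that they are formally log $\TAQ$-\'etale. He leaves open under which hypotheses the converse holds \cite[Definition 8.4, Lemma 8.7, Remark 8.8]{Lun21}. The same gap between charted and formally log \'etale maps is pointed out in the introduction of \cite{Lun23}.

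Write $M^a$ for the logification of $M$, and regard the group completion $M^\gp$ as a connective spectrum. An \emph{\'etale chart} for $(R,P) \to (A,M)$ is a factorization $P \to N \to M^a$ of graded monoids such that
\begin{enumerate}
\item the induced map $N^a \to M^a$ is an equivalence;
\item the map $R \otimes_{\bS[P]} \bS[N] \to A$ is \'etale; and
\item $A \otimes (N^\gp/P^\gp) \simeq 0$.
\end{enumerate}
If such a chart exists, then $(R,P^a) \to (A,M^a)$ is log \'etale in the sense of \cite{Lun21}. We say that $(R,P) \to (A,M)$ is \emph{of finite type} if $\pi_0(A)$ is finitely presented over $\pi_0(R)$, the monoid $\pi_0(M)$ is finitely generated over $\pi_0(P)$, and the group $\pi_1(M^\gp/P^\gp)$ is finitely generated.

\begin{theorem}\label{thm:chart}
For a map $(R,P) \to (A,M)$ of finite type between connective pre-log ring spectra, the three notions of formal log \'etaleness are equivalent to the following:
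\begin{enumerate}
\setcounter{enumi}{-1}
\item there is an \'etale cover $\{A \to A_i\}$ such that each $(R,P) \to (A_i,M)$ admits an \'etale chart.
\end{enumerate}
The charts $N_i$ may be chosen so that $N_i^\gp/P^\gp$ is a finite sum of Moore spectra $\bS/n_i$, with $n_i$ invertible in $\pi_0(A_i)$.
\end{theorem}

The monoids are not assumed to be integral or discrete. Example \ref{ex:perfect} shows that the finite generation of $\pi_0(M)$ cannot be omitted. We do not know whether the condition on $\pi_1$ can be.

\subsection{Outline}
Section \ref{sec:diagonal} expresses the three conditions in terms of one cofiber sequence of augmented algebras. Section \ref{sec:rational} treats the rational case, and Section \ref{sec:descent} contains the proof of Theorem \ref{thm:main}. We prove Theorem \ref{thm:tautological} in Section \ref{sec:tautological} and use it in Section \ref{sec:examples}, where we prove Theorems \ref{thm:sharp} and \ref{thm:rational}. Charts are the subject of Section \ref{sec:charts}.

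\section{The logarithmic diagonal}\label{sec:diagonal}

The main construction of \cite{Lun21} is an augmented $A$-algebra whose indecomposables are log $\TAQ$ and whose suspension is log $\THH$. We recall it in a form that is functorial enough to describe the descent map as well.

\subsection{Conventions}
We work in $\infty$-categories. A \emph{ring} is an $\Einf$-ring and a \emph{monoid} is an $\Einf$-space. Pushouts of monoids are denoted $M \boxtimes_P N$; they are computed by the two-sided bar construction. Grouplike monoids are identified with connective spectra, and $G/H$ denotes a cofiber of spectra. We write $X[n]$ for the shift of a spectrum and $T_+$ for the unreduced suspension spectrum of a space.

Let $\Gamma = QS^0$, and let $\xi \mapsto S^\xi$ be the symmetric monoidal functor from $\Gamma$ to spectra taking the generator to $\bS[1]$. A \emph{graded monoid} is a monoid $M$ over $\Gamma$, and the \emph{degree} of a point is its image in $\pi_0(\Gamma) = \bZ$. The ring $\bS[M]$ is the colimit of $M \to \Gamma \to \mathrm{Sp}$. The functor $\bS[-]$ has a right adjoint $\OJ$, and the fiber of $\OJ(A)$ over $\xi$ is $\Map(S^\xi,A)$. These are the $\infty$-categorical forms of the commutative $\mathcal J$-space monoids and the functors $\bS^{\mathcal J}[-]$ and $\OJ$ used in \cite{Lun21}; see \cite{SS12}, \cite{SS19} and \cite[Appendix A]{RSS26}. Pushouts in the category $\PreLog$ of pre-log ring spectra are formed separately in rings and in graded monoids.

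If $M$ is non-negative, then $\bS[M]$ is connective and $\pi_0\bS[M]$ is generated additively by the Thom classes of the points of degree zero. These classes are well defined and multiplicative up to sign. If $M$ has a point of negative degree, then its powers and the mod $2$ Thom isomorphism show that $\bS[M]$ is not bounded below.

\subsection{Augmented algebras}
For an augmented $A$-algebra $C$, we write $I(C)$ for the augmentation ideal and $\Sigma_A C = A \otimes_C A$ for the suspension in augmented $A$-algebras. We put $\taq(C) = A \otimes_C L_{C/A}$, where $L$ is the cotangent complex. The functor $\taq$ preserves colimits and commutes with base-change in $A$. In particular $\taq(\Sigma_A C) \simeq \taq(C)[1]$. By \cite{BM05} (see \cite[Remark 7.9]{Lun21}), we have
\begin{equation}\label{eq:stab}
\taq(C) \simeq \colim_n\, I(\Sigma_A^n C)[-n].
\end{equation}

\begin{lemma}\label{lem:bar}
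\leavevmode
\begin{enumerate}
\item The module $I(\Sigma_A C)$ has an exhaustive increasing filtration with graded pieces $I(C)^{\otimes_A n}[n]$ for $n \ge 1$. Hence it is $1$-connective if $A$ and $C$ are connective.
\item If $R \to A$ is a ring map with $R$ $(-1)$-connective and $A$ connective, then $A \otimes_R A$ is connective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the skeletal filtration of the bar construction. For (2), the skeletal filtration of the bar construction over $\bS$ has graded pieces $(A \otimes \bar R^{\otimes n} \otimes A)[n]$, where $\bar R$ is the cofiber of $\bS \to R$. These are connective because $\bar R$ is $(-1)$-connective.
\end{proof}

\subsection{Repletion}
Fix $Y = (A,M)$, and let $(B,N)$ lie over and under $Y$. The repletion of $N$ is $N^\rep = M \times_{M^\gp} N^\gp$ \cite[Lemma 2.6]{Lun21}. Put $W(N) = N^\gp/M^\gp$, which is also the fiber of $N^\gp \to M^\gp$. The natural splitting $N^\gp \simeq M^\gp \oplus W(N)$ gives $N^\rep \simeq M \times W(N)$, where $W(N)$ is trivially graded (compare \cite[Lemma 2.12]{Lun21}). We obtain an augmented $A$-algebra
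\[ \rho_Y(B,N) = B \otimes_{\bS[N]} \bS[N^\rep] \simeq B \otimes_{\bS[N]} (\bS[M] \otimes W(N)_+). \]

\begin{lemma}\label{lem:rho}
The functor $\rho_Y$ preserves the zero object and pushouts. For a map $X = (R,P) \to Y$ and an object $Z$ over and under $X$, the natural map $A \otimes_R \rho_X(Z) \to \rho_Y(Y \sqcup_X Z)$ is an equivalence.
\end{lemma}

\begin{proof}
Clearly $\rho_Y(Y) \simeq A$. The three functors sending $(B,N)$ to $B$, to $\bS[N]$ and to $\bS[M] \otimes W(N)_+$ preserve pushouts, and hence so does their pushout. For $Z = (B,N)$ over and under $X$ we have $W(M \boxtimes_P N) \simeq W(N)$, and the second claim follows by commuting pushouts.
\end{proof}

\begin{definition}
The \emph{log diagonal} of $X = (R,P) \to Y = (A,M)$ is the augmented $A$-algebra
\[ C(Y/X) = \rho_Y(Y \sqcup_X Y) \simeq (A \otimes_R A) \otimes_{\bS[M \boxtimes_P M]} (\bS[M] \otimes (M^\gp/P^\gp)_+). \]
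We write $C(Y)$ when $X = (\bS,1)$.
\end{definition}

The right-hand map in this tensor product is induced by $(m,m') \mapsto (mm',[m'])$. By \cite[Definitions 5.1 and 6.12]{Lun21}, we have
\[ \THH^X(Y) = \rho_Y(S^1 \otimes_X Y) \quad\text{and}\quad \TAQ^X(Y) = \taq(C(Y/X)). \]
The first assertion below is \cite[Proposition 5.8]{Lun21}.

\begin{proposition}\label{prop:cofiber}
There is an equivalence $\THH^X(Y) \simeq \Sigma_A C(Y/X)$, and there is a cofiber sequence of augmented $A$-algebras
\begin{equation}\label{eq:cofiber}
A \otimes_R C(X) \to C(Y) \to C(Y/X).
\end{equation}
The suspension of its first map is the descent map $A \otimes_R \THH(X) \to \THH(Y)$.
\end{proposition}

\begin{proof}
In the pointed category $\PreLog_{Y//Y}$, the suspension of $Y \sqcup_X Y$ is $S^1 \otimes_X Y$. There is a cofiber sequence
\[ Y \sqcup_X (X \sqcup X) \to Y \sqcup Y \to Y \sqcup_X Y \]
in this category, and the suspension of its first map is $Y \sqcup_X (S^1 \otimes X) \to S^1 \otimes Y$. Now apply $\rho_Y$ and Lemma \ref{lem:rho}.
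\end{proof}

Thus the descent map has cofiber $\THH^X(Y)$ in augmented $A$-algebras, and $\taq(\THH^X(Y)) \simeq \TAQ^X(Y)[1]$. This recovers the forward implications of Theorem \ref{thm:lundemo}.

\begin{lemma}\label{lem:complete}
Let $p$ be a prime. Replacing $R$ and $A$ by their $p$-completions changes the terms of \eqref{eq:cofiber}, their iterated suspensions and their $\taq$ by mod $p$ equivalences. If $R/p$ is $n$-connective then so is $R^\wedge_p$, and likewise for $A$.
\end{lemma}

\begin{proof}
Mod $p$ equivalences are closed under colimits and under tensor products over $\bS$, and hence under relative tensor products. Together with \eqref{eq:stab}, this proves the first claim. If $R/p$ is $n$-connective, then the homotopy groups of $R^\wedge_p$ below degree $n$ are $p$-divisible and derived $p$-complete, so they vanish.
\end{proof}

\section{The rational case}\label{sec:rational}

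In characteristic zero, Hochschild homology is the symmetric algebra on the shifted cotangent complex. We need this well-known decomposition for all augmented algebras, without a connectivity hypothesis and in a natural form. We obtain it from the power operations on the circle, as in \cite{Lod89}.

\begin{proposition}\label{prop:rational}
Let $A$ be a ring such that $\pi_0(A)$ is a $\bQ$-algebra. If a map $C \to C'$ of augmented $A$-algebras induces an equivalence on $\taq$, then $\Sigma_A C \to \Sigma_A C'$ is an equivalence.
\end{proposition}

\begin{proof}
Put $F(C) = I(\Sigma_A C)$. The pointed self-map of $S^1$ of degree $2$ induces a natural endomorphism $\psi$ of $F$. Let $F_1$ be the fiber of the map from $F$ to the sequential colimit of copies of $F$ along $\psi - 2$. We have natural maps
\begin{equation}\label{eq:hkr}
F_1(C) \to \taq(\Sigma_A C) \quad\text{and}\quad \Sym_A(F_1(C)) \to \Sigma_A C,
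\end{equation}
both induced by $F_1(C) \to I(\Sigma_A C)$. It suffices to prove that they are equivalences.

All four functors in \eqref{eq:hkr} preserve sifted colimits, and every augmented algebra is a geometric realization of free ones. So we may assume that $C = \Sym_A(V)$. Then
\[ F(C) \simeq \bigoplus_{i \ge 1} \Sym_A^i(V[1]), \]
and $\psi$ acts on the $i$th summand as $\Sym^i_A(2)$. Since $A$ is rational, the homotopy groups of this summand are the coinvariants of those of $V[1]^{\otimes_A i}$, so $\psi$ acts on them by $2^i$. Hence $\psi - 2$ is zero on the first summand and invertible on the others. It follows that $F_1(C) \to F(C)$ is the inclusion of $V[1]$, and that both maps in \eqref{eq:hkr} are equivalences.
\end{proof}

\begin{corollary}\label{cor:rational}
If $X \to Y$ is any formally log $\TAQ$-\'etale map, then the unit $A \to \THH^X(Y)$ and the descent map are rational equivalences.
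\end{corollary}

\begin{proof}
The unit $A \to C(Y/X)$ and the first map of \eqref{eq:cofiber} induce equivalences on $\taq$. Base-change them to $A \otimes \bQ$ and apply Propositions \ref{prop:rational} and \ref{prop:cofiber}.
\end{proof}

\section{The log \'etale descent formula}\label{sec:descent}

It remains to work one prime at a time. We treat the two implications of Theorem \ref{thm:main} separately.

\subsection{Formally log TAQ-\'etale implies formally log THH-\'etale}
This implication only requires the log diagonal to be connective. We use the fact that a map of connective rings is an equivalence if it is an isomorphism on $\pi_0$ and has trivial cotangent complex \cite[Corollary 7.4.3.4]{Lur17}.

\begin{proposition}\label{prop:first}
Let $A$ be connective, and let $C$ be a connective augmented $A$-algebra with $\taq(C)/p \simeq 0$. Then $I(\Sigma_A C)/p \simeq 0$.
\end{proposition}

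\begin{proof}
The module $J = I(\Sigma_A C)$ is $1$-connective by Lemma \ref{lem:bar}. Let $k$ be the discrete ring $\pi_0(A)/p\pi_0(A)$, and put $H = k \otimes_A \Sigma_A C$. The augmentation $H \to k$ is an isomorphism on $\pi_0$, and its cotangent complex is $k \otimes_A \taq(C)[2]$. The prime $p$ acts on this module both invertibly and by zero, so the module vanishes. Hence $H \simeq k$, that is, $k \otimes_A J \simeq 0$.

Suppose that $J/p$ is nonzero, and let $L$ be its lowest nonzero homotopy group. Since $p^2L = 0$, we have $L/pL \ne 0$. But $L/pL$ is a homotopy group of $k \otimes_A J/p \simeq 0$, a contradiction.
\end{proof}

\subsection{Formally log THH-\'etale implies log \'etale descent}
The usual proof of this implication applies Nakayama's lemma to the cofiber of the descent map. That is not available here, since $\THH(A,M)$ need not be bounded below. Instead we use the boundary map of \eqref{eq:cofiber}, which exhibits $\THH(A,M)$ as a base-change of $A \otimes_R \THH(R,P)$ along the augmentation of the log diagonal. Only the source of the descent map then has to be controlled.

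\begin{proposition}\label{prop:second}
Let $R \to A$ be a ring map with $R$ connective and $A$ bounded below. Let $H_0$ be an augmented $R$-algebra with $1$-connective augmentation ideal, and put $H = A \otimes_R H_0$. Let $C \to H$ be a map of augmented $A$-algebras with $I(\Sigma_A C)/p \simeq 0$. Then $H \to A \otimes_C H$ is a mod $p$ equivalence.
\end{proposition}

\begin{proof}
Put $I = I(C)$. We must show that $I \otimes_C H/p \simeq 0$. We have $A \otimes_C I \simeq I(\Sigma_A C)[-1]$, so the hypothesis says that $p$ acts invertibly on $A \otimes_C I$. On the other hand, $p^2$ acts by zero on $\bS/p$. Hence, for every $A$-module $N$ regarded as a $C$-module through the augmentation,
\begin{equation}\label{eq:orthogonal}
\Hom_C(I,N/p) \simeq \Hom_A(A \otimes_C I, N/p) \simeq 0.
\end{equation}

Consider the Postnikov tower of $H_0$ as a module over itself. Since $A$ is bounded below and $R$ is connective, the connectivity of $A \otimes_R \tau_{>n}H_0$ tends to infinity with $n$. Thus
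\[ H \simeq \lim_n\, A \otimes_R \tau_{\le n}H_0 \]
as $H$-modules. The truncation $H_0 \to \pi_0(H_0)$ factors through the augmentation $H_0 \to R$, so each layer $\pi_n(H_0)[n]$ is restricted from an $R$-module along the augmentation. Therefore each layer of the displayed tower is, as a $C$-module, restricted from an $A$-module. By \eqref{eq:orthogonal}, induction and passage to the limit, $\Hom_C(I,H/p) \simeq 0$.

It follows that $H/p \simeq \Hom_C(A,H/p)$, so the $C$-module $H/p$ is restricted from an $A$-module $N$. Then $I \otimes_C H/p \simeq (I \otimes_C A) \otimes_A N$. The prime $p$ acts nilpotently on the left-hand side and invertibly on the right-hand side, so both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X \to Y$ for the map and put $C = C(Y/X)$. In both parts the map is formally log $\TAQ$-\'etale, so $A \to \Sigma_A C$ and the descent map are rational equivalences by Corollary \ref{cor:rational}. Being maps of $A$-modules, they are mod $p$ equivalences for $p \notin \Pi$. It remains to consider a prime $p \in \Pi$. By Lemma \ref{lem:complete} we may replace $R$ and $A$ by their $p$-completions. The connectivity hypotheses then hold for $R$ and $A$ themselves, and the \'etaleness hypotheses hold modulo $p$.

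(1) The ring $A \otimes_R A$ is connective by Lemma \ref{lem:bar}, and $\bS[M \boxtimes_P M]$ and $\bS[M]$ are connective because $M$ is non-negative. Hence $C$ is connective. Proposition \ref{prop:first} shows that $A \to \Sigma_A C$ is a mod $p$ equivalence.

(2) The augmented $R$-algebra $C(X)$ is connective, so the augmentation ideal of $H_0 = \THH(X) \simeq \Sigma_R C(X)$ is $1$-connective by Lemma \ref{lem:bar}. Rotating \eqref{eq:cofiber} twice gives a cofiber sequence of augmented $A$-algebras
\[ C \to A \otimes_R H_0 \to \THH(Y). \]
Its second map is the descent map, up to the automorphism induced by a reflection of the circle. Thus the descent map is identified with $H \to A \otimes_C H$ for $H = A \otimes_R H_0$, which is a mod $p$ equivalence by Proposition \ref{prop:second}.
\end{proof}

\section{Relative THH as logarithmic THH}\label{sec:tautological}

Fix a ring $B$, and put $M = \OJ(B)$. We show that $B$ can be recovered from $\bS[M]$ by inverting a single element. This element plays the role of the suspension class in the Hopf ring of a ring spectrum \cite{RW77}. It lies in $\pi_0$, but it comes from the part of $M$ of degree $-1$, and it is for this reason that points of negative degree matter.

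\begin{lemma}\label{lem:gp}
The grading induces an equivalence $M^\gp \simeq \Gamma$.
\end{lemma}

\begin{proof}
Let $z \in M$ be the zero map $\bS \to B$, which lies over the unit of $\Gamma$. Multiplication by $z$ is an $M$-linear endomorphism of $M$ over $\Gamma$, and it is null on each fiber. So the grading induces an equivalence of $M$-modules from the telescope of $z$ to $\Gamma$. Consequently $\Gamma \boxtimes_M 1$ is a sequential colimit of copies of $M \boxtimes_M 1$, and is contractible. This pushout is the cofiber of $M^\gp \to \Gamma$.
\end{proof}

For any pre-log ring spectrum $(B',N)$, the Thom diagonal $\bS[N] \to \bS[N] \otimes N_+$ gives a ring map
\[ \theta_N \colon \bS[N] \to B' \otimes N^\gp_+. \]
It is natural in $(B',N)$ and compatible with coproducts, and collapsing $N^\gp$ recovers the structure map.

\begin{lemma}\label{lem:invert}
There is a class $t \in \pi_0\bS[M]$ such that $\theta_M$ induces an equivalence $\bS[M][t^{-1}] \simeq B \otimes \Gamma_+$.
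\end{lemma}

\begin{proof}
Write $M_\xi = \Map(S^\xi,B)$, based at the zero map, and $E_\xi = S^\xi \otimes (M_\xi)_+$. Then $\bS[M] = \colim_{\xi \in \Gamma} E_\xi$, and $\theta_M$ is the colimit of the evaluation maps $E_\xi \to B$. The basepoint splits $E_\xi$ into $S^\xi$ and the reduced summand $S^\xi \otimes \Sigma^\infty M_\xi$.

Choose $\xi_0$ with $S^{\xi_0} \simeq \bS[-1]$. The unit of $B$ gives a pointed map $S^1 \to \Omega^\infty(B[1]) = M_{\xi_0}$, and hence a class in $\pi_0$ of the reduced summand of $E_{\xi_0}$. Let $t$ be its image in $\pi_0\bS[M]$. The class evaluates to $1 \in \pi_0(B)$, so $\theta_M(t)$ is the unit $[\xi_0]$ of $B \otimes \Gamma_+$. Multiplication by $t$ is the colimit over $\xi$ of maps $E_\xi \to E_{\xi + \xi_0}$ over $B$. It therefore suffices to show, for each $\xi$, that
\begin{equation}\label{eq:telescope}
\colim_n\, E_{\xi + n\xi_0} \to B
\end{equation}
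is an equivalence.

Put $V = S^{-\xi} \otimes B$, so that $M_{\xi + n\xi_0} = \Omega^\infty(V[n])$. The multiplication of $M$ factors through the smash products of its fibers, and its restriction along $S^1 \to M_{\xi_0}$ is the structure map $S^1 \wedge \Omega^\infty(V[n]) \to \Omega^\infty(V[n+1])$ of the spectrum $V$. Thus multiplication by $t$ is zero on the basepoint summands, and on the reduced summands it is induced by these structure maps. So \eqref{eq:telescope} is obtained by tensoring $S^\xi$ with the standard equivalence $\colim_n (\Sigma^\infty\Omega^\infty(V[n]))[-n] \simeq V$.
\end{proof}

\begin{proposition}\label{prop:tautological}
For every ring map $B \to A$, there is an equivalence of augmented $A$-algebras $C(A,\OJ(B)) \simeq A \otimes_B A$.
\end{proposition}

\begin{proof}
Put $N = M \times M$. The map $(B \otimes B, N) \to (B,N^\rep)$ of pre-log ring spectra induces an equivalence on group completions, both of which are $\Gamma^2$ by Lemma \ref{lem:gp}. We obtain a commutative square
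\[ \begin{tikzcd}[row sep=small]
\bS[N] \ar{r} \ar{d}[swap]{\theta_N} & \bS[N^\rep] \ar{d}{\theta_{N^\rep}} \\
(B \otimes B) \otimes \Gamma^2_+ \ar{r} & B \otimes \Gamma^2_+,
\end{tikzcd} \]
whose lower map is induced by the multiplication of $B$. By Lemma \ref{lem:invert}, the left-hand map is the localization at $t \otimes 1$ and $1 \otimes t$. Under the splitting $N^\rep \simeq M \times W(N)$, the right-hand map is $\theta_M \otimes \mathrm{id}$, so it is the localization at the image of $t \otimes 1$. It also inverts the image of $1 \otimes t$, because the square commutes. Hence the square is a pushout.

The structure map $\bS[N] \to A \otimes A$ factors through $\theta_N$ and the collapse to $B \otimes B$. Therefore
\[ C(A,M) \simeq (A \otimes A) \otimes_{(B \otimes B) \otimes \Gamma^2_+} (B \otimes \Gamma^2_+) \simeq (A \otimes A) \otimes_{B \otimes B} B \simeq A \otimes_B A, \]
compatibly with the units and the augmentations.
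\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tautological}]
Apply $\Sigma_A$ and $\taq$ to Proposition \ref{prop:tautological}.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We now show that the hypotheses of Theorem \ref{thm:main} are optimal. Most of the examples are augmentation maps, for which the three conditions are easy to read off.

\begin{lemma}\label{lem:augmentation}
Let $D$ be an augmented $A$-algebra. The map $D \to A$ is formally $\TAQ$-\'etale if and only if $\taq(D) \simeq 0$, and formally $\THH$-\'etale if and only if $\Sigma_A^2 D \simeq A$. If it satisfies \'etale descent, then $\Sigma_A D \simeq A$.
\end{lemma}

\begin{proof}
The diagonal is $A \otimes_D A = \Sigma_A D$, which gives the first two claims. The descent map $A \otimes_D \THH(D) \to \THH(A)$ is a map of $\THH(A)$-algebras. Its base-change along $\THH(A) \to A$ is the augmentation of $A \otimes_D \THH^A(D) \simeq \Sigma_A D$.
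\end{proof}

\subsection{Cochain algebras}
We use the Eilenberg--Moore theorem in the following form \cite{Dwy74}. Let $T \to Z$ be a map of pointed connected spaces of finite type, with fiber $T'$. If $Z$ is simply connected or is the classifying space of a finite $p$-group, then $C^*(Z) \to C^*(T) \to C^*(T')$ is a cofiber sequence of augmented $\Fp$-algebras. In particular $\Sigma C^*(Z) \simeq C^*(\Omega Z)$, where we abbreviate $\Sigma_{\Fp}$ to $\Sigma$.

\begin{lemma}\label{lem:cochains}
\leavevmode
\begin{enumerate}
\item We have $\Sigma K_n \simeq K_{n-1}$ for $n \ge 1$, and $\Sigma K_0 \simeq \Fp \not\simeq K_0$.
\item We have $\Sigma^2 C^*(S^1) \simeq \Fp \not\simeq \Sigma C^*(S^1)$.
\item We have $\taq(C^*(S^2)) \simeq 0$ and $\Sigma^2 C^*(S^2) \not\simeq \Fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j \ge 1$ and $n \ge 1$, we have $\Sigma C^*(K(\bZ/p^j,n)) \simeq C^*(K(\bZ/p^j,n-1))$. The algebra $C^*(\bZ/p^j)$ is a product of copies of $\Fp$ augmented by a projection, so its suspension is $\Fp$. This proves (1).

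The map $\colim_j C^*(B\bZ/p^j) \to C^*(S^1)$ is an equivalence, because the transition maps preserve the generator of $H^1$ and kill the generator of $H^2$. So $\Sigma C^*(S^1) \simeq \colim_j C^*(\bZ/p^j)$, which proves (2).

It follows by repeated suspension that $\taq(C^*(K(\pi,n))) \simeq 0$ for $n \ge 1$ when $\pi$ is $\bZ$ or $\bZ/p^j$. By the K\"unneth formula, the same holds for every finitely generated abelian group $\pi$. The fiber sequences
\[ \tau_{\le n}S^2 \to \tau_{\le n-1}S^2 \to K(\pi_n(S^2),n+1) \]
now show inductively that $\taq(C^*(\tau_{\le n}S^2)) \simeq 0$. As $C^*(S^2)$ is the colimit of these algebras, its $\taq$ vanishes too. Finally, $S^1$ is a retract of $\Omega S^2 \simeq S^1 \times \Omega S^3$. So $\Sigma C^*(S^1)$ is a retract of $\Sigma^2 C^*(S^2)$, and (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The claims about $C^*(S^2) \to \Fp$ and $C^*(S^1) \to \Fp$ follow from Lemmas \ref{lem:augmentation} and \ref{lem:cochains}.

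For $\Fp \to A = C^*(S^1)$, the shear map of $S^1 \times S^1$ identifies the diagonal $A \otimes_{\Fp} A$ with the base-change to $A$ of the augmented $\Fp$-algebra $C^*(S^1)$. By Lemma \ref{lem:cochains}(2), its $\taq$ vanishes and its suspension is not $A$.

For $R = \ku[C_p] \to \KU$, we have $\KU \otimes_{\ku} \KU \simeq \KU$, so the diagonal is $\KU \otimes (BC_p)_+$. Its suspension is $\KU \otimes K(C_p,2)_+$, which is $\KU$ because $K(C_p,2)$ is $\KU$-acyclic \cite{AH68}. On the other hand,
\[ \KU \otimes_R \THH(R) \simeq (\KU \otimes_{\ku} \THH(\ku)) \otimes (BC_p)_+, \]
and the descent map factors through the collapse of $BC_p$. The first factor has $\KU$ as a retract and $BC_p$ is not $\KU$-acyclic, so the descent map is not injective on homotopy groups.

Finally, let $X = (\Fp,\OJ(K_2))$ and $Y = (\Fp,\OJ(\Fp))$. Proposition \ref{prop:tautological} gives $C(X) \simeq \Sigma K_2 \simeq K_1$ and $C(Y) \simeq \Fp$. By Lemma \ref{lem:cochains}(1), $\TAQ(X) \simeq 0$ and $\THH(X) \simeq K_0$, which is the claim about $(\bS,1) \to X$. By \eqref{eq:cofiber}, $C(Y/X) \simeq \Sigma K_1 \simeq K_0$, so that $\THH^X(Y) \simeq \Fp$. The descent map of $X \to Y$ is $K_0 \to \Fp$, which is not an equivalence.
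\end{proof}

\subsection{Rings that are not rational}
The example $C^*(S^1) \to \Fp$ can be transported to any ring in which $p$ is not invertible. We start from the spherical cochains on the circle, whose $p$-adic behavior is also exploited in \cite{BHLS23}, and remove the part away from $p$.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
If $\pi_0(A)$ is a $\bQ$-algebra, apply Theorem \ref{thm:main}. Otherwise, choose a prime $p$ with $A/p \not\simeq 0$.

Let $E = \Sigma_{\bS}(\bS^{S^1})$. Since $I(\bS^{S^1}) \simeq \bS[-1]$, Lemma \ref{lem:bar} filters $I(E)$ with every graded piece equal to $\bS$. The attaching maps vanish because $\pi_{-1}(\bS) = 0$, so $I(E) \simeq \bigoplus_{n \ge 1} \bS$. The spectrum $I(\Sigma_{\bS}E)$ is connective, and its $\Fp$-homology vanishes by Lemma \ref{lem:cochains}(2). Hence $I(\Sigma_{\bS}E)/p \simeq 0$.

Define an augmented $A$-algebra by the pullback
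\[ D = A^{S^1} \times_{A^{S^1}[1/p]} A[1/p], \]
formed along the unit of $A^{S^1}[1/p]$. Then $D \to A^{S^1} \simeq A \otimes \bS^{S^1}$ is a mod $p$ equivalence, and $D[1/p] \simeq A[1/p]$. It follows that
\[ I(\Sigma_A D)/p \simeq \bigoplus_{n \ge 1} A/p \not\simeq 0, \]
whereas $I(\Sigma_A^2 D)$ vanishes both modulo $p$ and after inverting $p$. By Lemma \ref{lem:augmentation}, the map $D \to A$ is formally $\THH$-\'etale and does not satisfy \'etale descent.
\end{proof}

\begin{remark}
This proof separates the first two conditions over every ring that is not rational. We have not determined whether the last two can be separated over every such ring.
\end{remark}

\section{Charts for formally log \'etale maps}\label{sec:charts}

We turn to Theorem \ref{thm:chart}. The outline is that of Kato's argument \cite[Theorem 3.5]{Kat89}: one shows that the ramification is tame, adjoins roots of units, and replaces the monoid by the preimage of a smaller group. In our setting the smaller group cannot be chosen as a subgroup. We construct it by attaching Moore spectra to $P^\gp$.

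\subsection{Recollections}\label{sub:recall}
Let $\GL(A) \subset \OJ(A)$ be the graded units. The logification of $M$ is $M^a = M \boxtimes_F \GL(A)$, where $F \subset M$ is the preimage of $\GL(A)$. The preimage of $\GL(A)$ in $M^a$ maps to $\GL(A)$ by an equivalence \cite[Lemma 3.12]{Sag14}. We use three properties of log $\TAQ$.
\begin{enumerate}
\item It is unchanged when $M$ is replaced by $M^a$ \cite[Proposition 6.21]{Lun21}.
\item If $A \to A'$ is \'etale, then $\TAQ^{(R,P)}(A',M) \simeq A' \otimes_A \TAQ^{(R,P)}(A,M)$. This follows from the transitivity sequence \cite[Proposition 6.19]{Lun21}.
\item By \cite[Lemma 11.25]{Rog09} or \cite[Lemma 6.2]{Sag14}, there is a cofiber sequence
\begin{equation}\label{eq:chartseq}
A \otimes (M^\gp/P^\gp) \to \TAQ^{(R,P)}(A,M) \to \TAQ^{R \otimes_{\bS[P]} \bS[M]}(A).
\end{equation}
\end{enumerate}

\subsection{Tameness}
Let $(R,P) \to (A,M)$ be a map of connective pre-log ring spectra, and let $x$ be a prime of $\pi_0(A)$ with residue field $k$. Let $F_x \subset \pi_0(M)$ consist of the classes $m$ of degree zero for which $\alpha(m)$ is nonzero in $k$. Since $M$ is non-negative, a product lies in $F_x$ if and only if both factors do. Let $\Lambda_x$ be the quotient of $\pi_0(M^\gp)$ by the subgroup generated by the images of $\pi_0(P)$ and $F_x$.

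\begin{lemma}\label{lem:tame}
If $\TAQ^{(R,P)}(A,M) \simeq 0$, then $k \otimes_{\bZ} \Lambda_x = 0$.
\end{lemma}

\begin{proof}
The log diagonal $C$ is connective, and
\[ \pi_0(C) \cong \pi_0(A \otimes_R A) \otimes_{\pi_0\bS[M \boxtimes_P M]} (\pi_0\bS[M])[\pi_0(M^\gp/P^\gp)]. \]
Map the first factor to the group ring $k[\Lambda_x]$ by multiplication followed by reduction to $k$. Map the second factor by $\alpha$ and the projection to $\Lambda_x$. The ring in the middle is generated by the Thom classes of pairs $(m,m')$ of points of degree zero. Up to a common sign, the two maps send such a class to $\alpha(m)\alpha(m')$ and to $\alpha(m)\alpha(m')[m']$. These agree, since either $\alpha(m')$ vanishes in $k$ or $m'$ vanishes in $\Lambda_x$.

We obtain a ring map $\pi_0(C) \to k[\Lambda_x]$ compatible with the augmentations. The image of the augmentation ideal $J$ of $\pi_0(C)$ contains $[\lambda] - 1$ for every $\lambda \in \Lambda_x$, so it generates the augmentation ideal $J'$ of $k[\Lambda_x]$. Now $J/J^2 \cong \pi_0\taq(C) = 0$ by \cite[Proposition 7.4.3.9]{Lur17}. Hence $k \otimes \Lambda_x \cong J'/(J')^2 = 0$.
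\end{proof}

\subsection{Changing the group completion}
The next lemma replaces the passage to the preimage of a subgroup. It needs no integrality hypothesis, because its quotients are homotopy orbits.

\begin{lemma}\label{lem:change}
Let $U \to N$ be a map of monoids with $U$ grouplike, and put $\bar N = N \boxtimes_U 1$. Let $G \to N^\gp$ be a map of connective spectra such that $\pi_0(G) \to \pi_0(\bar N^\gp)$ is surjective. Put
\[ N' = N \times_{N^\gp} G \quad\text{and}\quad U' = U \times_{N^\gp} G. \]
Then $U'$ is the fiber of the map of spectra $G \to \bar N^\gp$, and the natural maps
\[ N' \boxtimes_{U'} 1 \to \bar N, \qquad (N')^\gp \to G, \qquad N' \boxtimes_{U'} U \to N \]
are equivalences.
\end{lemma}

\begin{proof}
The spaces $\bar N$ and $\bar N^\gp = N^\gp/U$ are the homotopy orbits of $U$ acting on $N$ and on $N^\gp$. Since $N \to N^\gp$ is equivariant, we have $N \simeq \bar N \times_{\bar N^\gp} N^\gp$. Hence $N' \simeq \bar N \times_{\bar N^\gp} G$.

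The fiber of $G \to \bar N^\gp$ is connective by the surjectivity hypothesis, so it is $U'$, and $G/U' \simeq \bar N^\gp$. Homotopy orbits commute with pullback along $\bar N \to \bar N^\gp$, which gives the first equivalence. Group completing it gives $(N')^\gp/U' \simeq \bar N^\gp \simeq G/U'$, and hence the second. The third map is $U$-equivariant and induces the first on homotopy orbits, so it is an equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chart}]
Suppose that (0) holds. By \eqref{eq:chartseq} for the charts and properties (1) and (2) of Section \ref{sub:recall}, the module $\TAQ^{(R,P)}(A,M)$ vanishes after base-change to each $A_i$. So it vanishes, and the other two conditions follow from Theorem \ref{thm:main}.

Conversely, suppose that $\TAQ^{(R,P)}(A,M) \simeq 0$, and fix a prime $x$ of $\pi_0(A)$. It suffices to construct a chart on an \'etale neighborhood of $x$. Let $m_1,\dots,m_r$ generate $\pi_0(M)$ over $\pi_0(P)$. Then $F_x$ is generated by the $m_j$ that it contains, together with classes from $\pi_0(P)$. The group $\Lambda_x$ is finitely generated, so by Lemma \ref{lem:tame} it is finite, of some order $n$ that is invertible in the residue field.

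\emph{Step 1: Adjoining roots.} Invert $n$ and the elements $\alpha(m_j)$ with $m_j \in F_x$, and adjoin an $n$th root of each of these $\alpha(m_j)$. This gives an \'etale $\pi_0(A)$-algebra with a prime over $x$. It lifts to an \'etale $A$-algebra by \cite[Theorem 7.5.0.6]{Lur17}, and we replace $A$ by this lift. The hypotheses are preserved, and $F_x$ and $\Lambda_x$ do not change.

Put $U = \GL(A)$, which lies in degree zero since $A$ is connective and nonzero. Let $F \subset M$ and $F_P \subset P$ be the preimages of $U$, and let $N = M^a = M \boxtimes_F U$. In the notation of Lemma \ref{lem:change}, we have $\bar N = M \boxtimes_F 1$. The monoid $\pi_0(F)$ is contained in $F_x$ and contains every $m_j \in F_x$. Therefore the cokernel of $\pi_0(P^\gp) \to \pi_0(\bar N^\gp)$ is $\Lambda_x$.

\emph{Step 2: The chart.} Put $Q = N^\gp/P^\gp$. Since $n$ annihilates $\Lambda_x$, the class of $nm_i$ in $\pi_0(Q)$ is an integral linear combination of the $m_j \in F_x$. By Step 1, it is thus $n$ times a class $v_i$ coming from $\pi_0(U)$. The element $m_i - v_i$ is killed by $n$, so it extends to a map $\bS/n \to Q$. Form the pullback of spectra
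\[ G = N^\gp \times_Q \bigoplus_{i=1}^r \bS/n. \]
There is a cofiber sequence $P^\gp \to G \to \bigoplus_i \bS/n$, so $G$ is connective. The image of $\pi_0(G)$ in $\pi_0(\bar N^\gp)$ contains the images of $\pi_0(P^\gp)$ and of all the $m_i$, so it is the whole group.

Let $N'$ and $U'$ be as in Lemma \ref{lem:change}. The monoid $N'$ inherits a non-negative grading and a map to $\OJ(A)$ from $N$, and $P \to N$ lifts to $N'$. The preimage of $U$ in $N'$ is $U'$. The lemma therefore gives
\[ (N')^a \simeq N \quad\text{and}\quad (N')^\gp/P^\gp \simeq \bigoplus_{i=1}^r \bS/n. \]
In particular $A \otimes ((N')^\gp/P^\gp) \simeq 0$, as $n$ is invertible. Put $B = R \otimes_{\bS[P]} \bS[N']$, a connective ring. Logification invariance and \eqref{eq:chartseq} show that $\TAQ^B(A) \simeq 0$. By \cite[Lemma 8.9]{Lur11}, the map $B \to A$ is then \'etale provided that $\pi_0(A)$ is finitely presented over $\pi_0(B)$. It remains to check this.

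\emph{Step 3: Finiteness.} Put $\bar P = P^\gp/F_P^\gp$. There is a cofiber sequence
\[ F^\gp/F_P^\gp \to M^\gp/P^\gp \to \bar N^\gp/\bar P. \]
The monoid $\pi_0(F)$ is generated over $\pi_0(F_P)$ by the $m_j$ that it contains, so $\pi_0(F^\gp/F_P^\gp)$ is finitely generated. So is $\pi_1(M^\gp/P^\gp)$, by hypothesis. Hence $\pi_1(\bar N^\gp/\bar P)$ is finitely generated.

The spectrum $U'/F_P^\gp$ is the fiber of $G/F_P^\gp \to \bar N^\gp$, and $\bar P \to G/F_P^\gp$ has cofiber $\bigoplus_i \bS/n$. This gives an exact sequence
\[ \pi_1(\bar N^\gp/\bar P) \to \pi_0(U'/F_P^\gp) \to (\bZ/n)^r, \]
so the middle group is finitely generated. By Lemma \ref{lem:change}, $\pi_0(N')/\pi_0(U') \cong \pi_0(\bar N)$, which is a quotient of $\pi_0(M)$. We conclude that the monoid $\pi_0(N')$ is generated by the images of $\pi_0(P)$ and $\pi_0(F_P^\gp)$ together with finitely many further elements. Since $N'$ is non-negative, its degree zero part is generated by those of these generators that have degree zero.

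Let $R'$ be the localization of $\pi_0(R)$ at the image of $\pi_0(F_P)$. This image is invertible in $\pi_0(B)$, because $F_P$ maps to the grouplike monoid $U'$. By the previous paragraph, $\pi_0(B)$ is a finitely generated $R'$-algebra. The ring $\pi_0(A)$ is finitely presented over $\pi_0(R)$, and hence over $R'$. It is therefore finitely presented over $\pi_0(B)$ by \cite[Tag 00F4]{Stacks}.
\end{proof}

We end by showing that some finiteness is needed on the monoids, even when the map of rings is the identity.

\begin{example}\label{ex:perfect}
Let $V = \bZ_{(p)}[p^{1/p^\infty}]$, and let $M = \bZ[1/p]_{\ge 0}$, trivially graded, with $\alpha(s) = p^s$. Consider the map $(V,1) \to (V,M)$. Applying $\taq$ to the definition of the log diagonal shows that its log $\TAQ$ is the cofiber of a map
\[ V \otimes_{\bS[M]} \TAQ(\bS[M]) \to V \otimes M^\gp. \]
The target vanishes modulo $p$, since $M^\gp = \bZ[1/p]$. The ring $\Fp[M]$ is the colimit of copies of $\Fp[y]$ along $y \mapsto y^p$, and these maps kill $dy$. So $\Fp \to \Fp[M]$ is formally $\THH$-\'etale, and $\Fp \otimes \TAQ(\bS[M]) \simeq 0$. As $\TAQ(\bS[M])$ is connective, the source also vanishes modulo $p$. Over $V[1/p]$ the monoid $M$ maps to units, so log $\TAQ$ vanishes there by logification invariance. Thus the map is formally log $\TAQ$-\'etale.

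Let $V'$ be an \'etale $V$-algebra with a prime over the maximal ideal of $V$. No $p^s$ with $s > 0$ is a unit in $V'$, so the quotient of $(M^a)^\gp$ by $\GL(V')$ is $\bZ[1/p]$. For any $N$ with $N^a \simeq M^a$, the group $\pi_0(N^\gp)$ surjects onto this quotient. Hence $\pi_0(V' \otimes N^\gp)$ surjects onto $V'[1/p]$, which is nonzero by flatness. So there is no \'etale chart near the closed point.
\end{example}

\end{document}
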